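# GAUSSIAN FLUCTUATION OF EIGENVALUE COUNTS IN ARBITRARY SETS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N(A)$ be the number of points of the $\mathrm{Sine}_\beta$ process, the bulk limit of the $\beta$-ensembles, in a bounded Borel set $A$. We prove that for $0<\beta\le4$ the normalized count is asymptotically Gaussian along *every* sequence of sets whose number variance diverges, and that this is false for every $\beta>4$. The symplectic ensemble is thus exactly the borderline case. The positive statement is part of a central limit theorem for bounded measurable test functions, valid at all $\beta$ under an explicit nonresonance condition which is void for $\beta\le4$.

---

The bulk eigenvalues of the Gaussian Orthogonal, Unitary and Symplectic ensembles, scaled to unit density, converge to the members $\beta=1,2,4$ of a family of stationary point processes $\mathrm{Sine}_\beta$, $\beta>0$ [1]. Costin and Lebowitz [2] proved in these three cases that the number of points in a long interval is asymptotically Gaussian.

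Their theorem has since been extended in two directions. For $\beta=2$ the determinantal structure allows the interval to be replaced by arbitrary sets with diverging variance [3]. (For $\beta=1$ this can also be extracted from a stability theorem of Purbhoo [4].) For general $\beta$ the results concern special shapes. Interval counts are asymptotically Gaussian, with a Berry–Esseen bound [5], and Nikeghbali [6] recently showed that they are sums of independent Bernoulli variables. Dilates of a fixed sufficiently regular function are treated in [7], and Pfaffian methods for $\beta=1,4$ are developed in [8]. We know of no earlier theorem for arbitrary sets at general $\beta$, or even at $\beta=4$.

Here we determine exactly when the two extensions can be combined. A *test function* will mean a real, bounded, measurable function of compact support. Let $N(f)$ be the sum of $f$ over the points and $\sigma^2(f)$ its variance. Write $e(x)=e^{2\pi ix}$ and $\hat f(k)=\int f(x)e(kx)\,dx$. Put
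$$
R(f)=\max_{n\ge1,\ n^2<\beta/4}\ \sup_I\ |I|^{-2n^2/\beta}\Big|\int_I f(x)e(nx)\,dx\Big|, \tag{1}
$$
where $n$ is an integer and $I$ an interval. For $\beta\le4$ there is no such $n$, and $R(f)=0$. We prove the following two statements.

**(A)** *Let $\beta>0$, and let $f_j$ be test functions with*
$$
\big(\|f_j\|_\infty+R(f_j)\big)/\sigma(f_j)\to0. \tag{2}
$$
*Then $[N(f_j)-\int f_j]/\sigma(f_j)$ converges in law to a standard Gaussian. In particular, for $\beta\le4$ this holds for the indicators of any bounded Borel sets $A_j$ with $\operatorname{Var}N(A_j)\to\infty$.*

**(B)** *Let $\beta>4$ and $A_L=\bigcup_{j=0}^{L-1}[j,j+\frac12]$. Then $\operatorname{Var}N(A_L)\sim c_\beta L^{2-4/\beta}$ with $c_\beta>0$. The variables $L^{2/\beta-1}[N(A_L)-L/2]$ converge in law to a variable $\xi$ of variance $c_\beta$, and for every $\epsilon>0$*
$$
(E|\xi|^m)^{1/m}\le C_\epsilon\,m^{2/\beta+\epsilon},\qquad m\ge2 . \tag{3}
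$$
*Since $2/\beta<1/2$, $\xi$ is not Gaussian.*

We use two known descriptions of $\mathrm{Sine}_\beta$. The first is that it is a Gibbs state of the logarithmic gas [9]. Given the configuration outside a bounded interval $I$, and given that $I$ contains one point, the density of that point is proportional to
$$
\lim_{r\to\infty}\prod_{x'\notin I,\ |x'|\le r}|1-x/x'|^\beta. \tag{4}
$$
The product is over points of the configuration, and the limit exists and is positive almost surely.

The second is the phase representation of Killip and Stoiciu [1], in the form given in [10] and [11, Sec. 2]. Set $a=\beta/4$ and $p=1/a$. Let $Z$ be a two-sided complex Brownian motion with standard real and imaginary parts, and let
$$
d\Psi_s(x)=2\pi xa e^{as}ds+\operatorname{Re}\big[(e^{-i\Psi_s(x)}-1)\,dZ_s\big],\qquad \Psi_{-\infty}(x)=0. \tag{5}
$$
Then $\Psi_0$ is continuous and strictly increasing, $\Psi_s(x)$ has the sign of $x$, and $E\Psi_s(x)=2\pi xe^{as}$. A shift of $s$ by $T$ is equivalent in law to multiplying $x$ by $e^{aT}$. If $U$ is an independent uniform angle, the solutions of $\Psi_0(x)\equiv U \pmod{2\pi}$ form $\mathrm{Sine}_\beta$.

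The plan is to derive from (5) an explicit Wiener chaos expansion of $N(f)$, and from it estimates on the structure factor. The expansion will handle the bounded frequencies of $f$, and (4) the frequencies escaping to infinity. Constants may depend on $\beta$ throughout.

We begin with the expansion. Take $Z_0=0$ and set
$$
\theta_s=\operatorname{Re}Z_s-U,\qquad \eta_s=\Psi_s+\theta_s,\qquad B_s=e^{i\eta_s},\qquad dW=\tfrac i2e^{i\theta}dZ .
$$
For each $s$ the variable $e^{i\theta_s}$ is independent of $Z$. Hence $W$ is a complex Brownian motion, with $dW\,d\bar W=ds/2$, in the filtration generated by $e^{i\theta_s}$ and the past increments of $Z$. We have $d\eta=2\pi xae^{as}ds+2\operatorname{Im}(\bar B\,dW)$, and so
$$
dB^n=\big(2\pi inxae^{as}-\tfrac12n^2\big)B^n\,ds+n\big(B^{n-1}dW-B^{n+1}d\bar W\big). \tag{6}
$$
The points are the jumps of $\lfloor\eta_0/2\pi\rfloor$, and $2\pi\lfloor\eta/2\pi\rfloor=\eta-\pi+2\sum_{n\ge1}n^{-1}\sin n\eta$ with bounded convergence. For smooth $f$ this gives
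$$
N(f)-\int f=-\frac1\pi\operatorname{Im}\Big[\sum_{n\ge1}\frac1n\int f'B_0^n\,dx-\int_{-\infty}^0\Big(\int f'B_s\,dx\Big)d\bar W_s\Big]. \tag{7}
$$
The stochastic integral converges because $E|B_s(x)-B_s(0)|^2\le4\pi|x|e^{as}$.

A *path* $\gamma=(n_0,\dots,n_m)$, $m\ge1$, starts at $n_0=n\ge0$, has steps $\varepsilon_j=n_j-n_{j-1}=\pm1$, ends at $n_m=0$, and is positive in between. For $1=u_0>u_1>\dots>u_m>0$ put
$$
K=n+\sum_{j=1}^m\varepsilon_ju_j,\qquad
\rho_\gamma(u)=\Big(\frac p2\Big)^m\prod_{j=1}^{m-1}n_j^2\ \prod_{j=1}^m\Big(\frac{u_j}{u_{j-1}}\Big)^{pn_{j-1}^2}\frac1{u_j}. \tag{8}
$$
These have a probabilistic meaning. Let $n(t)$ be the Markov chain started at $n\ge1$ which jumps from each state $l$ to $l\pm1$ at rate $l^2/2$ each. It is absorbed at $0$ after finitely many jumps. If $t_j$ are the jump times and $u_j=e^{-at_j}$, then $n^2\rho_\gamma$ is the density of its history, and $K=\int_0^\infty ae^{-at}n(t)\,dt$. We denote the density of $K$ by $\nu_n$ and put $T_n(k)=P_n(K>k)$, with $T_0=0$.

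Change time to $u=e^{as}$, so that $dW=\sqrt{p/2u}\,dw$ with $dw\,d\bar w=du$. Define the iterated Itô integral
$$
I_\gamma[H]=\int H(K)\sqrt{\rho_\gamma(u)}\;dw^{\varepsilon_1}_{u_1}\cdots dw^{\varepsilon_m}_{u_m},\qquad dw^-=dw,\quad dw^+=-d\bar w,
$$
and let $I_n[H]$ be the sum over the paths starting at $n$. Different paths have different sequences of steps, so their integrals are orthogonal. Every path ends with a downward step, so also $E\,I_\gamma I_{\gamma'}=0$.

Solve (6) by variation of constants from $s=-\infty$ and iterate. Since $|B|=1$, the squared $L^2$ norm of the remainder after $m$ iterations is the probability that the chain is unabsorbed after $m$ jumps, and this tends to zero. Therefore $B_0(x)^n=nI_n[e(xk)]$, where $k$ denotes the argument of $H$. Inserting this, and its analogue at time $s$, into (7) yields
$$
N(f)-\int f=2\operatorname{Re}\sum_{n\ge0}I_n\big[k\hat f(k)\big]. \tag{9}
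$$
Consequently $\sigma^2(f)=\int_{\mathbb R}|\hat f|^2S\,dk$, where $S$ is even and, for $k>0$,
$$
S=\sum_{n\ge0}s_n,\qquad s_0(k)=\tfrac p2\,kT_1(k),\qquad s_n(k)=\frac{k^2}{n^2}\nu_n(k)\quad(n\ge1). \tag{10}
$$
The isometry also gives $\hat\nu_n(r)=Ee^{in\Psi_0(r)}$. This identity and the chain $n(t)$ are due to Li, Qu, Valkó and Virág [11], who also note the resulting formula for the number variance of an interval. Equation (9) lifts their formula from second moments to the random variables themselves.

We next estimate $S$. Let $\alpha_n=pn^2$, written $\alpha$ when $n$ is clear. Decomposing at the first jump gives $K=n+VY$. Here $V=u_1$ has density $\alpha v^{\alpha-1}$ on $(0,1)$. The variable $Y=K'-n$ is independent of $V$, and $K'$ is the value of $K$ for a chain started at $n\pm1$ with equal probabilities. Thus
$$
\nu_n(n+z)=\alpha|z|^{\alpha-1}E\big[|Y|^{-\alpha};\ Y/z>1\big]. \tag{11}
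$$
In particular $\nu_n(n+z)\le\alpha/|z|$. Since $K'$ can be arbitrarily small or large, $\nu_n$ is bounded below on compact subsets of $(0,\infty)\setminus\{n\}$. Applying these two facts to $\nu_{n\pm1}$ shows that $Y$ has a density bounded above and below on $[-\frac12,\frac12]$. Define, for $n\ge0$,
$$
h_n(z)=1+\int_{\min(|z|,1)}^1\lambda^{\alpha_n-2}d\lambda .
$$
For $n\ge1$, (11) now gives $\nu_n(k)\le C_nh_n(k-n)$, with a matching lower bound on compact subsets of $(0,\infty)$. Together with the term $s_0$ this yields
$$
k^2h_n(k-n)\le C_{n,k_0}S(k)\qquad(|k|\le k_0,\ n\ge0). \tag{12}
$$
Note that $h_n$ is bounded for $\alpha_n>1$, has a logarithmic singularity for $\alpha_n=1$, and behaves like $|z|^{\alpha_n-1}$ for $\alpha_n<1$.

For large $n$ we claim that
$$
|\hat\nu_n(r)|\le C(1+n|r|)^{-2}. \tag{13}
$$
This follows by interpolation from two bounds, valid for $r>0$, every $q$, and $n$ large:
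$$
|\hat\nu_n(r)|\le Cn^{12}r^{-3},\qquad |\hat\nu_n(r)|\le C_q\big(n\min(r,1)\big)^{-q}. \tag{14}
$$

For the first bound, condition on the directions of the first six jumps and on the rescaled history after the sixth. When $n$ is large, the density of $(u_1,\dots,u_6)$ is at most $Cn^{12}$. For fixed $u_2,u_4,u_6$ it is a product of monotone functions of $u_1,u_3,u_5$ on three intervals. One integration by parts in each of these variables gives the bound.

For the second we use Gaussian integration by parts, as Assiotis [12] does for a related diffusion. On $[-1,0]$ the process $\Psi=\Psi(r)$ solves
$$
d\Psi=2\pi rae^{as}ds+\varsigma(\Psi)\,db,\qquad \varsigma(y)=2\sin(y/2),
$$
with $b$ a real Brownian motion. Condition on $\Psi_{-1}=y$ and put $\Lambda=\min(r,1)+|\varsigma(y)|$. The estimates below are uniform in $r$ and $y$.

We have $\sup_s|\varsigma(\Psi_s)|=O(\Lambda)$ in every $L^q$. This is trivial for $r\ge1$ and follows from Gronwall's inequality otherwise. The Malliavin derivative is $D_t\Psi_0=\varsigma(\Psi_t)J_0/J_t$, where $dJ=\varsigma'(\Psi)J\,db$, $J_{-1}=1$, and $\sup J^{\pm1}$ has bounded moments. The derivatives of $\varsigma$ are bounded and the drift does not depend on $\Psi$. Repeated differentiation therefore shows that all derivatives of $\Psi_0/\Lambda$ of positive order have bounded moments.

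It remains to bound $\mathcal I=\int_{-1}^0\varsigma(\Psi_s)^2ds$ from below. The noiseless solution $y_s$ crosses an interval of length $\asymp r$ at speed $\asymp r$, so $\int\varsigma(y_s)^2ds\ge c\Lambda^2$. As $\varsigma$ is Lipschitz, the event $\mathcal I\le\epsilon\Lambda^2$ with $\epsilon$ small forces $\sup|\Psi_s-y_s|\ge c'\Lambda$. But $\Psi_s-y_s$ is a martingale with total bracket $\mathcal I$, so this event has probability at most $2e^{-c''/\epsilon}$. Hence $\|D\Psi_0\|/\Lambda$ has bounded negative moments. Integrating by parts $q$ times [13, Prop. 2.1.4] gives $|E[e^{in\Psi_0}\mid\Psi_{-1}=y]|\le C_q(n\Lambda)^{-q}$, which proves (14).

As $n\to\infty$, $n(t)/n$ converges to the geometric Brownian motion $e^{b_t-t/2}$, and $E\,n(t)\le n$. So $K/n$ converges in law to a positive variable. By (13) the densities $n\nu_n(nx)$ converge uniformly to its density, which is continuous. In particular $\nu_n\le C/n$ for large $n$, and $S$ is locally integrable. We now deduce that
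$$
S(k)\to1\qquad(k\to\infty). \tag{15}
$$
The relation $K=n+VY$ gives, for noninteger $k>0$,
$$
(k-n)\nu_n(k)=\tfrac p2n^2\,(T_{n+1}+T_{n-1}-2T_n)(k).
$$
Thus $T_n(k)$ is concave in $n$ for $n>k$. It tends to $1$, so $n(T_{n+1}-T_n)\to0$. Summing the identity with the weights $n^{-2}$ and $n^{-1}$ gives
$$
S(k)=\sum_{n\ge1}\frac kn\nu_n(k)=\sum_{n\ge1}\nu_n(k)-\frac p2 .
$$
In the first sum, the terms $n<\epsilon k$ contribute at most $\epsilon S(k)$, by (10). The terms $n>k/\epsilon$ contribute at most $\epsilon(S(k)+p/2)$. The remaining terms form a Riemann sum which converges to the mass of $[\epsilon,1/\epsilon]$ under the limit law of $K/n$. Letting $\epsilon\to0$ proves (15).

It follows that $S(k)\ge c\min(|k|,1)$, and that $S$ is the sum of a bounded and an integrable function. Mollification then extends (9) and the variance formula to all test functions.

We can now treat the bounded frequencies. We show that *if $\varphi=\varphi_j$ are smooth test functions with $\sigma^2(\varphi)\to\tau$ and*
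$$
\|\varphi\|_\infty+R(\varphi)\to0,\qquad \lim_{k_0\to\infty}\limsup_j\int_{|k|>k_0}|\hat\varphi|^2S=0, \tag{16}
$$
*then $N(\varphi)-\int\varphi$ converges to a centered Gaussian of variance $\tau$.*

First discard from (9) the histories in $\mathcal E_M=\{m>M\text{ or }u_m<u_1/M\}$. The discarded part has variance $\int|\hat\varphi|^2S_M$ with $S_M\le S$. We claim that $S_M/S\to0$ uniformly on $(0,k_0]$ as $M\to\infty$. The terms with large $n$ are uniformly small because $\nu_n\le C/n$, so we may fix $n$. The event $\mathcal E_M$ depends only on the rescaled history after the first jump, and its probability tends to zero. This settles $n=0$.

For $n\ge1$, suppose the first jump leads to $n'\ge1$ (otherwise $\mathcal E_M$ does not occur). Write $K'=n'+V'Y'$ with $V'=u_2/u_1$. Then
$$
\mathcal E_M\subset\{V'<M^{-1/2}\}\cup\mathcal E_M',\qquad \mathcal E_M'=\{m>M\text{ or }u_m<u_2M^{-1/2}\},
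$$
and $\mathcal E_M'$ is independent of $V'$. As in (11), the density of $K'$ on $\mathcal E_M$, at distance at least $\frac12$ from $n'$, is at most $2\alpha_{n'}(M^{-\alpha_{n'}/2}+P(\mathcal E_M'))$. So on $\mathcal E_M$ both the total mass of $Y$ and its density on $[-\frac12,\frac12]$ tend uniformly to zero. By (11), the discarded part of $\nu_n(k)$ is $o(1)h_n(k-n)$, and (12) proves the claim.

By (16) it now suffices to treat the retained part for fixed $M$. It involves finitely many paths and lies in the first $M$ Wiener chaoses. We use the fourth moment theorem [14]: multiple integrals of distinct orders, with convergent variances, converge to independent Gaussians if all nontrivial contractions of each kernel with itself tend to zero. The norm of a contraction is the squared Schatten $4$-norm of the kernel, viewed as an operator from one group of its variables to the rest. By the triangle inequality we need only show that $\|F\|_{\mathcal S_4}\to0$ for each retained path with $m\ge2$ and each splitting of $u_1,\dots,u_m$ into two nonempty groups. Here
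$$
F(u)=H(K)\sqrt{\rho_\gamma(u)}\;\mathbf 1\{1>u_1>\dots>u_m\ge u_1/M\},\qquad H(k)=k\hat\varphi(k).
$$

Cut $F$ into blocks $F_\lambda$ on which $\lambda/2<u_1\le\lambda$, with $\lambda=1,\frac12,\frac14,\dots$. In a block all variables lie in $[\lambda/2M,\lambda]$. Blocks whose scales differ by a factor greater than $2M$ therefore act between orthogonal subspaces, and $\|F\|_{\mathcal S_4}^4\le C_M\sum_\lambda\|F_\lambda\|_{\mathcal S_4}^4$.

Make the unitary substitution $u=\lambda v$, noting that $\lambda^m\rho_\gamma(\lambda v)=\lambda^\alpha\rho_\gamma(v)$ with $\alpha=\alpha_n$. Fix a smooth $\chi$ equal to $1$ on $[-m,m]$ and supported in $[-m-1,m+1]$. The block is then obtained from the kernel
$$
G_\lambda\Big(\sum_j\varepsilon_jv_j\Big),\quad v\in[0,1]^m,\qquad G_\lambda(t)=\lambda^{\alpha/2}H(n+\lambda t)\chi(t),
$$
by multiplying by bounded functions of single variables and by indicators of inequalities between two variables. Such an indicator is either a projection or a triangular truncation, and triangular truncation is bounded on $\mathcal S_4$ by Macaev's theorem [15].

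The displayed kernel has Hilbert–Schmidt norm at most $\|G_\lambda\|_2$. Its operator norm is at most $\|\hat G_\lambda\|_\infty$, since it factors by contractions through the kernel $G_\lambda(t+t')$ on $L^2(\mathbb R)$. Hence
$$
\|F\|_{\mathcal S_4}^4\le C\,\sup_\lambda\|\hat G_\lambda\|_\infty^2\ \sum_\lambda\|G_\lambda\|_2^2 . \tag{17}
$$
The sum is bounded, because (12) gives
$$
\sum_\lambda\|G_\lambda\|_2^2\le C\int_{|k-n|\le m+1}|H(k)|^2h_n(k-n)\,dk\le C\sigma^2(\varphi).
$$
Each value of $\hat G_\lambda$ has the form
$$
\lambda^{\alpha/2}\int\varphi(y)\,e(ny)\,(n\chi_0+\lambda\chi_1)\big(\lambda(y-y_0)\big)\,dy, \tag{18}
$$
with fixed Schwartz functions $\chi_0,\chi_1$. There are three cases.

(i) If $n=0$, then (18) is at most $C\|\varphi\|_\infty$.

(ii) If $n\ge1$ and $\alpha<1$, then $|\int_{y_0}^y\varphi(x)e(nx)dx|\le R(\varphi)|y-y_0|^{\alpha/2}$. An integration by parts bounds (18) by $CR(\varphi)$.

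(iii) If $\alpha\ge1$, then (18) tends to zero uniformly for $\lambda\ge\lambda_0$, since $\|\varphi\|_\infty\to0$. For small $\lambda$, (12) gives
$$
\|\hat G_\lambda\|_\infty^2\le C\|G_\lambda\|_2^2\le C\lambda^{\alpha-1}\sigma^2(\varphi)/h_n\big((m+1)\lambda\big).
$$
This is $O(\lambda^{\alpha-1})$ if $\alpha>1$, and $O(1/|\log\lambda|)$ if $\alpha=1$.

So (17) tends to zero. Passing to subsequences along which the variances converge completes the argument. For $\beta\le4$ case (ii) never occurs, and at $\beta=4$ it is the logarithmic singularity of $S$ at $k=1$ that makes (iii) work.

We turn to the high frequencies. Divide the line into cells of length $\delta=\delta_j\to0$, and let $P_\delta$ denote averaging over cells. We show that *if $g=g_j$ and $\varphi=\varphi_j$ are test functions, with $\varphi$ smooth, $\int g=0$, and*
$$
\|g\|_\infty\to0,\quad \|g\|_2^2\to v,\quad\sigma^2(g)\to v,\quad\|P_\delta g\|_2\to0,\quad\delta\|\varphi'\|_2\to0, \tag{19}
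$$
*then for every real $t$*
$$
Ee^{itN(\varphi+g)}-e^{-t^2v/2}Ee^{itN(\varphi)}\to0 . \tag{20}
$$

Let cell $i$ have center $y_i$ and contain $N_i$ points. Call it *good* if
$$
N_i=1,\qquad\sum_{l\ne i}\frac{N_l}{(y_i-y_l)^2}\le\frac1\delta,\qquad\Big|\sum_{l\ne i}\frac{N_l}{y_i-y_l}\Big|\le\delta^{-1/2}.
$$
The last sum is a symmetric limit, which exists by (4). A good cell is at distance at least $\sqrt\delta/2$ from all other points.

For small $\delta$, a point $x$ lies in a good cell whenever $\sum_{x'\ne x}(x-x')^{-2}\le\delta^{-1/2}$ and $|\sum_{x'\ne x}(x-x')^{-1}|\le\delta^{-1/4}$. Both sums are almost surely finite. The points violating these conditions therefore form a stationary process whose intensity tends to zero with $\delta$. Thus the sum of $g^2$ over the points outside good cells has expectation $o(1)$.

Let $\mathcal G_i$ be generated by $N_i$ and the configuration outside cell $i$. If the cell is good, let $x_i$ be its point and put
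$$
m_i=E[g(x_i)\mid\mathcal G_i],\qquad d_i=g(x_i)-m_i .
$$
Otherwise put $d_i=0$. Let $\bar g_i$ and $a_i^2$ be the averages of $g$ and $g^2$ over the cell. By (4), the conditional density of $x_i$ has logarithmic derivative $O(\delta^{-1/2})$, so it equals $(1+O(\sqrt\delta))/\delta$. Hence
$$
|m_i|\le|\bar g_i|+C\sqrt\delta\,a_i,\qquad E\big[|d_i|\,\big|\,\mathcal G_i\big]\le Ca_i .
$$
A cell is good with probability at most $\delta$, so $E\sum_{\rm good}m_i^2\to0$. Also $\sigma^2(g^2)\to0$, because the Fourier transform of $g^2$ is bounded and tends to zero in $L^2$, while $S$ is bounded plus integrable. Altogether,
$$
\sum_id_i^2\to v\quad\text{in }L^1. \tag{21}
$$

Suppose cells $i\ne l$ are both good. By (4), moving $x_i$ to $y_i$ changes $m_l$ by at most $C\delta^2(y_i-y_l)^{-2}a_l$. After this change $d_l$ is $\mathcal G_i$-measurable, and hence orthogonal to $d_i$. Therefore
$$
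\sum_{i\ne l}|Ed_id_l|\le C\sum_{i\ne l}\frac{\delta^2a_ia_l}{(y_i-y_l)^2}P(i,l\text{ good})\le C\delta\|g\|_2^2,
$$
where we used $2a_ia_l\le a_i^2+a_l^2$ and the definition of a good cell. Put $\mathcal U=\sum d_i$. We have shown that $E\,\mathcal U^2\to v$. Moreover $E\,\mathcal UN(g)=\sum Ed_i^2\to v$, and $EN(g)^2\to v$ by (19). It follows that $N(g)-\mathcal U\to0$ in $L^2$.

We finish by Stein's method. Let $\Phi=tN(\varphi)+sN(g)$ and $\psi(s)=Ee^{i\Phi}$. When cell $i$ is good, $\Phi-\Delta_i$ is $\mathcal G_i$-measurable, where $\Delta_i=sd_i+t(\varphi(x_i)-\varphi(y_i))$. Thus
$$
E\,d_ie^{i\Phi}=E\,d_ie^{i\Phi}(1-e^{-i\Delta_i})=is\,E\,d_i^2e^{i\Phi}+O\big(E|d_i|^3+E|d_i||\varphi(x_i)-\varphi(y_i)|\big),
$$
uniformly for bounded $s$. The errors sum to $O(\|g\|_\infty+\delta\|\varphi'\|_2)$, by Cauchy–Schwarz. With (21) this gives $\psi'(s)=-sv\,\psi(s)+o(1)$. Integrating from $0$ to $t$ proves (20).

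To prove (A), normalize so that $\sigma(f_j)=1$. The probability measures $\pi_j=|\hat f_j|^2S\,dk$ converge vaguely, along a subsequence, to a measure of mass $1-v$. Choose $Q=Q_j\to\infty$ so slowly that $\pi_j(|k|\le Q^2)\to1-v$. Then
$$
\pi_j(\sqrt Q\le|k|\le Q^2)\to0 .
$$
Let $\delta=1/Q$, and let $\kappa$ be a smooth, even, compactly supported probability density. Define $\varphi$ by $\hat\varphi(k)=\hat\kappa(\delta k)\hat f_j(k)$, and put $g=f_j-\varphi$. Averaging translates increases neither $\|\cdot\|_\infty$ nor $R$. So $\varphi$ satisfies (16), with $\tau=1-v$.

For (19), consider separately the ranges $|k|<\sqrt Q$, $\sqrt Q\le|k|\le Q^2$ and $|k|>Q^2$, and use $S\ge c\min(|k|,1)$. The first two ranges contribute $o(1)$ to $\|g\|_2^2$ and $\sigma^2(g)$. By (15), the third contributes $v+o(1)$ to each. The same splitting gives $\delta\|\varphi'\|_2\to0$.

Finally, the part of $g$ in the third range is $G'$ for a function $G$ with $\|G\|_2=O(Q^{-2})$. Hence
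$$
\|P_\delta G'\|_2^2\le\frac4\delta\sum_iG(i\delta)^2\le\frac4\delta\Big(\frac1\delta\|G\|_2^2+2\|G\|_2\|G'\|_2\Big)\to0 .
$$
So (19) holds, and (20) shows that $N(f_j)-\int f_j$ converges to a Gaussian of variance $(1-v)+v=1$. Every subsequence contains such a subsequence, and (A) is proved.

For (B) we have $p<1<a$. If $f$ is the indicator of $A_L$, then
$$
k\hat f(k)=\frac{e(kL)-1}{2\pi i\,(e(k/2)+1)},\qquad |\hat f(k)|\le\frac{C}{1+|k|}\min\Big(L,\frac1{\operatorname{dist}(k,\mathbb Z)}\Big).
$$
For $|k-1|\le\frac12$ we have $k\hat f(k)=\frac i\pi H_L(k)+O(1)$, where $H_L(k)=\int_0^Le((k-1)x)\,dx$. Our bounds on $S$ show that $s_1$ is bounded outside this interval, and that $S-s_1\le C+C\sum_{2\le n\le\sqrt a}h_n(k-n)$. So (9) gives
$$
N(A_L)-\frac L2=-\frac2\pi\operatorname{Im}I_1[H_L]+\text{error},\qquad E(\text{error})^2=O(L\log L+L^{2-4p}). \tag{22}
$$
On the other hand $E|I_1[H_L]|^2=\int|H_L|^2\nu_1\asymp L^{2-p}$, since $\nu_1(1+z)\asymp|z|^{p-1}$ near $z=0$. The error in (22) is therefore negligible.

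Now $I_1[H_L]=\int_0^Le(-x)B_0(x)\,dx$. By scaling, it has the law of $L^{1-p/2}\mu_{p\log L}$, where
$$
\mu_s=e^{s/2}\int_0^1e(-xe^{as})B_s(x)\,dx .
$$
By (6), $\mu_s$ is a martingale:
$$
d\mu_s=e^{s/2}\Big[\Big(\int_0^1e(-xe^{as})dx\Big)dW-\Big(\int_0^1e(-xe^{as})B_s^2\,dx\Big)d\bar W\Big]. \tag{23}
$$
It is bounded in $L^2$, so it converges in $L^2$ to some $\mu$, with $E|\mu|^2>0$ and $E\mu^2=0$. This proves the convergence statements in (B), with $\xi=-\frac2\pi\operatorname{Im}\mu$.

To obtain (3) we estimate the integrands in (23) by a commutator argument of the kind used for Kato smoothing. Let $\mathcal C_q$ be the class of processes
$$
X_t=\int_JF_t(x)\,dx,\qquad F_t(x)=e(-\omega xe^{at})\prod_lB_t(x+r_l)^{\pm1}.
$$
Here $J\subset[0,1]$ is an interval, $\omega\in\{0,1\}$, the $r_l$ are real, and there are at most $q$ factors. We also require that the sum of the exponents minus $\omega$ be $\zeta=\pm1$. Both integrands in (23) belong to $\mathcal C_2$. Fix $m\ge2$ and a large $s$, and put
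$$
\Omega=e^{as},\qquad z_q=m\sup_{X\in\mathcal C_q}\Big\|\int_s^{s+1}|X_t|^2dt\Big\|_{L^m}\le m .
$$

Apply Itô's formula to
$$
\Gamma_t=\int_J\int_J\frac{F_t(x)\overline{F_t(y)}}{x-y+i/\Omega}\,dx\,dy,\qquad|\Gamma_t|\le C\log\Omega .
$$
The drift of $F_t(x)\overline{F_t(y)}$ is this product times $2\pi i\zeta(x-y)ae^{at}+O(q^2)$. So on $[s,s+1]$
$$
d\Gamma_t=2\pi i\zeta ae^{at}|X_t|^2dt+O_q(\log\Omega)\,dt+d\mathcal M_t,
$$
with $\mathcal M$ a martingale. Write $y=x-r$. Then $\mathcal M$ is an integral over $|r|\le1$, with weight $(r+i/\Omega)^{-1}$, of at most $4q$ stochastic integrals. Each integrand is a deterministic phase times a member of $\mathcal C_{2q+1}$, since the noise adds one factor $B^{\pm1}$ to a product whose exponents sum to zero. Minkowski's inequality and the Burkholder–Davis–Gundy inequality, whose constant is $O(\sqrt m)$, give
$$
z_q\le C_q\,\frac{m\log\Omega}{\Omega}\big(1+\sqrt{z_{2q+1}}\big). \tag{24}
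$$

Fix $\vartheta\in(0,1)$, let $c=(1-\vartheta)/2$, and suppose $m\le\Omega^\vartheta$. For $s$ large, (24) turns a bound $z_{2q+1}\le\Omega^b$ with $b\ge0$ into $z_q\le\Omega^{b/2-c}$. Starting from $b=1$, a number of steps depending only on $\vartheta$ gives $z_5\le1$. One more step gives $z_2\le Cm\log\Omega/\Omega$. By (23),
$$
\|\mu_{s+1}-\mu_s\|_{L^m}\le C\sqrt{ms}\;e^{-(a-1)s/2}\qquad\text{for }s\ge s_0=C+\frac{p}{\vartheta}\log m .
$$
These increments sum to at most $Cm^{p/2}\sqrt{\log m}$, while trivially $|\mu_{s_0}|\le e^{s_0/2}=Cm^{p/2\vartheta}$. Since $p/2=2/\beta$, taking $\vartheta$ close to $1$ proves (3) and completes the proof of (B).

Two consequences follow at once. First, by the Cramér–Wold device, finitely many statistics satisfying (2) are jointly Gaussian in the limit whenever their correlation matrix converges. For $\beta\le4$ this covers the counts in any finite collection of sets with diverging variances.

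Second, let $\beta>4$ and let $A$ be a union of $M$ intervals. Then $|\int_{I\cap A}e(nx)dx|\le\min(|I|,M)$, so $R(\mathbf 1_A)\le M^{1-2/\beta}$. Thus $N(A)$ is asymptotically Gaussian whenever
$$
\operatorname{Var}N(A)\,/\,M^{2-4/\beta}\to\infty,
$$
whatever the lengths and positions of the intervals. By (B), this condition cannot be weakened to the ratio staying bounded below.

The threshold has a natural interpretation in the harmonic fluid picture of Haldane and Forrester [16]. There the $n$th harmonic of the density has correlations decaying like $r^{-4n^2/\beta}$. The leading term of the pair correlation becomes oscillatory at $\beta=2$, as proved in [12]. Our results show that the central limit theorem survives that transition, and fails only beyond $\beta=4$, where the first harmonic produces a power singularity in $S$. The same picture suggests that $\xi$ is an integral of imaginary multiplicative chaos [17], but we have not proved this. We also leave open the rate of convergence in (A), and whether $R(f_j)=o(\sigma(f_j))$ is necessary for each individual sequence when $\beta>4$.
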